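\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\tB}{\widetilde B}
\newcommand{\hZ}{\widehat Z}
\newcommand{\hX}{\widehat X}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\Lip}{\operatorname{Lip}}

\title{An Optimal Adaptive Method for SDEs with Discontinuous Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

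\begin{document}
\maketitle

\begin{abstract}
Leobacher and Sz\"olgyenyi obtained strong order $1/2$ for scalar SDEs with piecewise Lipschitz drift and Lipschitz diffusion coefficient. Under weaker assumptions we construct an adaptive scheme that is optimal, up to order $1$, for each individual equation. With $O(n)$ evaluations of the Brownian motion its $L^2$-error is $O(e(n)+1/n)$, where $e(n)$ is the least error of any method using $n$ evaluations on average. This error is always $o(n^{-1/2})$, and no better bound holds in general. For smooth diffusion coefficients it is $O(1/n)$ if the irregular part of the drift has bounded variation. For additive noise and a step function as drift we prove that the optimal order is exactly $3/2$.
\end{abstract}

\section{Introduction}

Our subject is the approximation of $X_1$ in $L^2$, where $X$ solves the scalar stochastic differential equation (SDE)
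\begin{equation}\label{eq:SDE}
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0.
\end{equation}
The coefficient $\sigma$ is Lipschitz and may have zeros, while $\mu$ need not be continuous. Cost is measured by the mean number of evaluations of $W$, which may be chosen adaptively. We write $e(n)$ for the least error that can be achieved at cost $n$.

Leobacher and Sz\"olgyenyi \cite{LS} assume that $\mu$ is piecewise Lipschitz and that $\sigma$ does not vanish at the breakpoints. They show that a transformed Euler--Maruyama scheme has order $1/2$. M\"uller-Gronbach and Yaroslavtseva \cite{MGY20} prove the same for the untransformed scheme. To our knowledge, no better bound is known under these assumptions.

Higher orders are known if $\mu'$ and $\sigma'$ are also piecewise Lipschitz. Then order $3/4$ is attained on a uniform grid \cite{MGY22}, and fixed grids cannot do better \cite{Ell24,MGY23}. Building on the step size control of Neuenkirch, Sz\"olgyenyi and Szpruch \cite{NSS}, Yaroslavtseva \cite{Y} reaches order $1$ with an adaptive scheme. For additive noise and bounded drift of H\"older or $L^2$-Sobolev regularity $s\in(0,1)$, the Euler--Maruyama scheme has order $(1+s)/2-\eps$, see \cite{BDG,DGL,NS}. Ellinger, M\"uller-Gronbach and Yaroslavtseva \cite{EMY24,EMY25} show that this is sharp for fixed grids, and they ask in \cite{EMY24} whether their bound extends to adaptive methods.

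For smooth coefficients, optimal adaptive methods go back to M\"uller-Gronbach \cite{MG}. Hefter, Herzwurm and M\"uller-Gronbach \cite{HHM} prove $e(n)\ge c/n$ if, with positive probability, $X$ visits an open interval on which the coefficients are $C^3$ and neither $\sigma$ nor $\mu'\sigma-\mu\sigma'-\frac12\sigma^2\sigma''$ vanishes. This leaves open whether order $1$ can be exceeded for piecewise constant drift.

We construct one scheme which, for every equation covered by \cite{LS}, has error $O(e(n)+1/n)$ at cost $O(n)$ (Theorem \ref{th:main}). The drift may even be merely bounded and measurable on a compact set where $\sigma\ne0$. We then determine the rates.
\begin{itemize}
\item The error is always $o(n^{-1/2})$. It is $O(n^{-(1+s)/2})$ if the irregular parts of $\mu$ and $\sigma'$ have smoothness $s\in(0,1]$ in the $L^1$ sense (Theorem \ref{th:upper}). For $s=1$ this extends the order $1$ of \cite{Y} to all piecewise Lipschitz drifts and to bounded variation.
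\item No adaptive method improves these bounds in general (Theorems \ref{th:sharp} and \ref{th:additive}). We also answer the question from \cite{EMY24} affirmatively (Example \ref{ex:sobolev}).
\item For additive noise and piecewise Lipschitz drift, the optimal order is $1$ unless $\mu$ is a step function. For a step function with a jump it is $3/2$ (Theorem \ref{th:additive}).
\end{itemize}

The term $1/n$ is irrelevant whenever $e(n)\ge c/n$. We have not removed it for all equations, and order $3/2$ is attained by a second, simpler scheme. As in \cite{LS}, errors are measured in $L^2$ at the final time, whereas \cite{Y} treats all $L^p$. Our schemes use Gaussian averages of the coefficients, and the work of computing these is not counted.

Section \ref{sec:ex} reduces \eqref{eq:SDE} to an equation with Lipschitz coefficients. Section \ref{sec:num} describes the scheme, and Section \ref{sec:opt} proves its optimality. The rates are derived in Section \ref{sec:rates}, and Section \ref{sec:examples} contains examples.

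\section{Existence and uniqueness}\label{sec:ex}

We write $\|\cdot\|_p$ for the norm of $L^p(\P)$, $\|\cdot\|=\|\cdot\|_2$, and $\jz=1+|z|$. The positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may depend on the equation but not on the discretization.

\begin{assumption}\label{ass:main}
The coefficients of \eqref{eq:SDE} satisfy:
\begin{enumerate}
\item[(i)] $\sigma$ is Lipschitz;
\item[(ii)] $\mu=\mu_0+\mu_1$, where $\mu_0$ is Lipschitz and $\mu_1$ is bounded, measurable and zero outside a compact set $K\subset\{\sigma\neq0\}$.
\end{enumerate}
\end{assumption}

This assumption is in force throughout. It contains the setting of \cite{LS}, where $\mu$ is \emph{piecewise Lipschitz}, that is, Lipschitz on each component of the complement of a finite set, and $\sigma\neq0$ on that set. There one can take for $\mu_1$ a piecewise linear function with the same discontinuities as $\mu$.

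\begin{definition}
A \emph{method} evaluates $W$ successively at points of $[0,1]$, stops after finitely many evaluations, and returns a number $\hX$. Each site, each decision to stop, and the output are measurable functions of the values seen so far and of a random seed independent of $W$. The \emph{cost} is the expected number of evaluations. For real $n\ge0$, $e(n)$ is the infimum of $\|X_1-\hX\|$ over all methods of cost at most $n$.
\end{definition}

We use Zvonkin's transformation \cite{Z}, applied as in \cite{LS} only to the irregular part of the drift. Let
\[
g(x)=\int_0^x\exp\Big(-2\int_0^y\frac{\mu_1}{\sigma^2}(w)\,dw\Big)dy,\qquad f=(\mu_0g')\circ g^{-1},\qquad a=(\sigma g')\circ g^{-1},
\]
with $\mu_1/\sigma^2=0$ off $K$.

\begin{proposition}
The functions $g,g^{-1},g',f,a$ are Lipschitz. Equation \eqref{eq:SDE} has a unique strong solution, and $Z=g(X)$ solves
\begin{equation}\label{eq:Z}
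dZ_t=f(Z_t)\,dt+a(Z_t)\,dW_t.
\end{equation}
\end{proposition}

\begin{proof}
The function $g'$ is bounded and bounded away from $0$, and $g''=-2\mu_1g'/\sigma^2$ is bounded with compact support. This gives the Lipschitz properties. It\^o's formula holds for functions with Lipschitz derivative \cite[Problem 3.7.3]{KS}. Applied to $g$ and $g^{-1}$, it shows that \eqref{eq:SDE} and \eqref{eq:Z} are equivalent.
\end{proof}

Let $L\ge1$ be a Lipschitz constant for $f$ and $a$, let $Z^z$ solve \eqref{eq:Z} with $Z^z_0=z$, and put $u_\tau(z)=\E Z^z_\tau$. The next lemma will carry local lower bounds to the final time. It does not require ellipticity.

\begin{lemma}\label{lem:u}
The following hold uniformly in $\tau\in[0,1]$.
\begin{enumerate}
\item[(a)] $\operatorname{Var}\big(u_\tau(Z^z_\delta)-u_\tau(Z^{z'}_\delta)\big)\lesssim\delta|z-z'|^2$ for $\delta\le1-\tau$.
\item[(b)] For every $z$ there is $\theta\in[e^{-L},e^L]$ such that for all $y,y'$,
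\[
|u_\tau(y)-u_\tau(y')-\theta(y-y')|\lesssim|y-y'|\min\Big\{1,\frac{|y-z|+|y'-z|}{|a(z)|}\Big\},
\]
where the minimum is read as $1$ if $a(z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The process $Z^z-Z^{z'}$ solves a linear equation with coefficients bounded by $L$. Hence it keeps its sign, and all difference quotients of $u_\tau$ lie in $[e^{-L},e^L]$.

Suppose first that $f,a\in C_c^\infty$, so that $u_\tau$ is smooth. We claim that $w=au_\tau''$ is bounded in terms of $L$ alone. Put $v(z)=\E f(Z^z_\tau)$. Then $|v'|\lesssim1$. Also $|v|\lesssim|f|+|a|$, because $\E|Z^z_\tau-z|\lesssim|f(z)|+|a(z)|$. The generator commutes with the semigroup, so
\begin{equation}\label{eq:w}
\tfrac12aw=v-fu_\tau'.
\end{equation}
Consider a point where $|w|$ attains a positive maximum. There $a\ne0$ and $w'=0$, and differentiating \eqref{eq:w} gives $(a'/2+f/a)w=v'-f'u_\tau'=O(1)$. This bounds $w$ if $|f|\ge(L+1)|a|$ at that point. Otherwise \eqref{eq:w} gives $|aw|\lesssim|a|$. The claim follows.

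In particular $au_\tau'$ is Lipschitz, uniformly in $\tau$. Now (a) follows from
\[
u_\tau(Z_\delta^z)=u_{\tau+\delta}(z)+\int_0^\delta(au'_{\tau+\delta-t})(Z^z_t)\,dW_t.
\]
For (b) take $\theta=u_\tau'(z)$. Within distance $|a(z)|/(2L)$ of $z$ we have $|a|\ge|a(z)|/2$, and thus $|u_\tau''|\lesssim1/|a(z)|$. If $y$ or $y'$ is farther away, the bound on the difference quotients suffices.

In general, approximate $f$ and $a$ locally uniformly by $C_c^\infty$ functions with uniformly bounded Lipschitz constants. The solutions converge in $L^2$, so both estimates pass to the limit.
\end{proof}

We also record the usual passage from local to global errors. Let $0=\tau_0\le\tau_1\le\dots\le1$ be random times, $Y_0=Z_0,Y_1,\dots$ random variables, and $(\cF_k)$ a filtration. Assume that $\tau_{k+1}$, $Y_k$ and $W_{\cdot\wedge\tau_k}$ are $\cF_k$-measurable, and that the increments of $W$ after $\tau_k$ are Brownian given $\cF_k$. Let $\zeta_k$ be the value at $\tau_{k+1}$ of the solution of \eqref{eq:Z} started from $Y_k$ at time $\tau_k$, minus $Y_{k+1}$.

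\begin{lemma}\label{lem:stab}
If $\E[\zeta_k^2|\cF_k]\le v_k$ and $\E[\zeta_k|\cF_k]^2\le(\tau_{k+1}-\tau_k)v_k$ for all $k$, then $\|Z_{\tau_k}-Y_k\|^2\lesssim\sum_{i<k}\E v_i$.
\end{lemma}

\begin{proof}
Put $d_k=Z_{\tau_k}-Y_k$ and $h=\tau_{k+1}-\tau_k$. Then $d_{k+1}=d_k+U+\zeta_k$, where $|\E[U|\cF_k]|\lesssim h|d_k|$ and $\E[U^2|\cF_k]\lesssim hd_k^2$ by the Lipschitz continuity of $f$ and $a$. Hence $\E[d_{k+1}^2|\cF_k]\le e^{Ch}d_k^2+3v_k$. Multiply by $e^{-C\tau_{k+1}}$, take expectations and sum.
\end{proof}

\section{Numerical scheme}\label{sec:num}

The scheme has two levels. Each step of a uniform grid is reduced to a stochastic integral of a function of Brownian motion, and this integral is computed adaptively. A reduction to quadrature also underlies the analysis in \cite{NS}.

We start with the quadrature. Let $B$ be a Brownian motion, $p_t$ the density of $B_t$, and
\[
G(y)=\int_0^1p_t(y)\,dt=2\,\E(B_1-|y|)_+\asymp(1+|y|)^{-2}e^{-y^2/2}.
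\]
For a Lipschitz function $\varphi$ let $J(\varphi,B)=\int_0^1\varphi(B_t)\,dB_t$. With $\ell$ ranging over affine functions, define
\[
\eta(x,h)=\min_\ell\E\int_0^h(\varphi-\ell)^2(x+B_t)\,dt,\qquad h(x)=\max\{h\le1:\eta(x,h)\le1\}.
\]
Put $s_0=0$ and $s_{k+1}=\min\{s_k+h(B_{s_k}),1\}$, and let $\ell_k$ be the minimizer for $\eta(B_{s_k},h(B_{s_k}))$. With $\Delta_kB=B_{s_{k+1}}-B_{s_k}$, the quadrature rule is
\[
Q(\varphi,B)=\sum_k\int_{s_k}^{s_{k+1}}\ell_k(B_t)\,dB_t=\sum_k\Big(\ell_k(B_{s_k})\Delta_kB+\tfrac12\ell_k'\cdot\big((\Delta_kB)^2-s_{k+1}+s_k\big)\Big).
\]
Let $N(\varphi)$ be its expected number of steps. By It\^o's isometry,
\begin{equation}\label{eq:Q}
\E Q(\varphi,B)=0,\qquad\|J(\varphi,B)-Q(\varphi,B)\|^2\le N(\varphi).
\end{equation}

Now let $m\in\mathbb N$ and $\delta=1/m$. Define
\[
\varphi_z(y)=\delta^{-1}a\big(z+a(z)\sqrt\delta\,y\big),\qquad F(z)=\int_0^\delta\E f(z+a(z)W_t)\,dt.
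\]
The average $F$ plays the role of the randomized drift of Kruse and Wu \cite{KW}. With $B^j_t=(W_{(j+t)\delta}-W_{j\delta})/\sqrt\delta$, the scheme is
\begin{equation}\label{eq:scheme}
\begin{gathered}
\Psi(z,B)=z+F(z)+\delta^{3/2}Q(\varphi_z,B),\\
\hZ_0=g(x_0),\qquad\hZ_{j+1}=\Psi(\hZ_j,B^j),\qquad\hX^{(m)}=g^{-1}(\hZ_m).
\end{gathered}
\end{equation}

\begin{theorem}\label{th:main}
Let Assumption \ref{ass:main} hold, and let $n_m$ be the cost of scheme \eqref{eq:scheme}.
\begin{enumerate}
\item[(a)] For every $m$ we have $\|X_1-\hX^{(m)}\|\le C\big(e(cn_m)+1/n_m\big)$.
\item[(b)] For every $n\in\mathbb N$ there is $m$ with $n_m\le Cn$ and $\|X_1-\hX^{(m)}\|\le C\big(e(n)+1/n\big)$.
\end{enumerate}
\end{theorem}

In the rest of this section we bound error and cost by a single quantity $M(\delta)$. In Section \ref{sec:opt} we show that the same quantity limits every method.

Measure the distance of $\varphi$ from the affine functions by
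\[
D(y,r)=r\min_\ell\int_{y-r}^{y+r}(\varphi-\ell)^2.
\]
This is continuous in $(y,r)$ and monotone under inclusion of intervals.

\begin{lemma}\label{lem:chain}
There is an absolute constant $\kappa>0$ with the following property. If $D(y,t)\le\kappa$ for all $y$ and all $t\le\frac r2\exp\big(-\frac{(y-x)^2}{16r^2}\big)$, then $\eta(x,r^2)\le1$.
\end{lemma}

\begin{proof}
Replacing $\varphi$ by $r\varphi(x+r\,\cdot)$, we may assume $x=0$ and $r=1$. Let $\ell_*$ be the best affine $L^2$-approximation of $\varphi$ on $[-\frac12,\frac12]$. Fix $R\ge1$ and put $t=\frac12e^{-R^2/16}$. For integers $i$ with $|it|\le R$, let $\ell_i$ be the best approximation on $I_i=[(i-1)t,(i+1)t]$. These intervals cover $[-R,R]$, and $\int_{I_i}(\varphi-\ell_i)^2\le\kappa/t$.

Each of $\ell_{i+1}-\ell_i$ and $\ell_0-\ell_*$ has $L^2$-norm at most $2\sqrt{\kappa/t}$ on an interval of length $t$ in $[-R,R]$. Being affine, it is $O(\sqrt\kappa R/t^2)$ on $[-R,R]$. Hence $|\ell_i-\ell_*|\lesssim\sqrt\kappa R^2/t^3$ there, and
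\[
\int_{-R}^R(\varphi-\ell_*)^2\lesssim\kappa R^5t^{-6}\lesssim\kappa R^5e^{3R^2/8}.
\]
Therefore $\eta(0,1)\le\int G(\varphi-\ell_*)^2\lesssim\kappa\sum_{R\ge1}e^{-(R-1)^2/2}R^5e^{3R^2/8}\lesssim\kappa$, with absolute constants.
\end{proof}

Fix this $\kappa$ and define
\[
\rho(y)=\max\{r\le1:D(y,r)\le\kappa\},\qquad S(\varphi)=\int G\rho^{-2}\ge1.
\]
By the monotonicity of $D$, the function $\rho$ is $1$-Lipschitz. Since $D(y,r)\le\Lip(\varphi)^2r^4$,
\begin{equation}\label{eq:crude}
\rho^{-2}\lesssim1+\Lip(\varphi).
\end{equation}
Let $A$ be the closed set of all $y$ with $\rho(y)\le\frac12$ and
\[
\rho(y')\ge\frac{\rho(y)}2\exp\Big(-\frac{(y'-y)^2}{16\rho(y)^2}\Big)\quad\text{for all }y'.
\]
Continuity of $D$ and Lemma \ref{lem:chain} give
\begin{equation}\label{eq:A}
D(y,\rho(y))=\kappa,\qquad\eta(y,\rho(y)^2)\le1\qquad(y\in A).
\end{equation}
Starting from $T_0'=0$, put
\begin{equation}\label{eq:cells}
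T_k=\inf\{t\ge T'_{k-1}:B_t\in A\},\qquad T_k'=T_k+\rho(B_{T_k})^2\qquad(k\ge1).
\end{equation}
Let $\nu(\varphi)$ be the expected number of $k\ge1$ with $T_k'\le1$. The intervals $(T_k,T_k')$ will be used in the lower bound. By the next lemma there are, up to constants, at least as many of them as there are steps of $Q$.

\begin{lemma}\label{lem:count}
We have $N(\varphi)\lesssim S(\varphi)\lesssim1+\nu(\varphi)$, with absolute constants.
\end{lemma}

\begin{proof}
Let $\eps=1/144$, and let $r(x)$ be the largest $r\le1$ such that $\rho(y)\ge r\exp(-\eps(y-x)^2/r^2)$ for all $y$. Then $0<r(x)\le\rho(x)$. Since $\rho$ is continuous and bounded below, for $r=r(x)<1$ there is a point $y_0$ with
\begin{equation}\label{eq:contact}
\rho_0:=\rho(y_0)=re^{-\eps k^2},\qquad k:=|y_0-x|/r.
\end{equation}
Because $\int_AG\rho^{-2}\le S(\varphi)\le\int Gr^{-2}$, it suffices to prove
\[
N(\varphi)\lesssim\int Gr^{-2}\lesssim1+\int_AG\rho^{-2}\lesssim1+\nu(\varphi).
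\]

\emph{First inequality.} Lemma \ref{lem:chain} gives $h(x)\ge r(x)^2$. Moreover $r(x')<2r(x)$ whenever $|x'-x|\le r(x)$. Otherwise $r=r(x)<1$ and $\rho(y_0)\ge2re^{-\eps(k+1)^2/4}>re^{-\eps k^2}$, contrary to \eqref{eq:contact}. So every step of $Q$ except the last contributes at least $\frac14\P(|B_1|\le1)$, in conditional expectation, to $\int_0^1r(B_t)^{-2}dt$. Whether a step is the last is known when it starts. As $\int Gr^{-2}\ge1$, the inequality follows.

\emph{Second inequality.} The points $x$ with $r(x)>\eps/(1+|x|)$ contribute $O(1)$. Fix any other $x$, take $y_0$ as in \eqref{eq:contact}, and let $|y-y_0|\le\rho_0/2$. Then $\rho_0/2\le\rho(y)\le3\rho_0/2\le\frac12$.

We check that $y\in A$. Given $y'$, put $v=|y'-y_0|/\rho_0$. Then
\[
\eps\frac{(y'-x)^2}{r^2}\le\eps\big(k+ve^{-\eps k^2}\big)^2\le\eps k^2+\eps k^2e^{-2\eps k^2}+2\eps v^2\le\eps k^2+\tfrac14+2\eps v^2.
\]
Thus $\rho(y')\ge\rho_0e^{-1/4-2\eps v^2}$. Since $v^2\le\frac12+\frac92(y'-y)^2/\rho(y)^2$ and $\frac23e^{-1/4-\eps}>\frac12$, we get $y\in A$.

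Next, $d=|y-x|$ satisfies $(1+|x|)d\le\eps(k+1)$. Consequently
\[
\frac{G(y)}{G(x)}\gtrsim(1+d)^{-2}e^{-|x|d-d^2/2}\gtrsim e^{-\eps k^2/4},\qquad1+\frac d{\rho(y)}\lesssim(1+k)e^{\eps k^2}.
\]
Integrating over $|y-y_0|\le\rho_0/2$ yields
\[
\int_A\frac{G(y)}{\rho(y)^3}\Big(1+\frac{|x-y|}{\rho(y)}\Big)^{-3/2}dy\gtrsim\frac{G(x)}{r(x)^2}\,\frac{e^{\eps k^2/4}}{(1+k)^{3/2}}\gtrsim\frac{G(x)}{r(x)^2}.
\]
The integral of the left side over $x\in\R$ equals $4\int_AG\rho^{-2}$.

\emph{Third inequality.} The intervals $[T_k,T_k']$ cover all times at which $B\in A$. By the definition of $A$, the conditional mean of $\int_{T_k}^{T_k'}\rho(B_t)^{-2}dt$ given the past at $T_k$ is at most $4\,\E e^{B_1^2/8}<\infty$. At most one $k$ satisfies $T_k<1<T_k'$. Hence $\int_AG\rho^{-2}\lesssim1+\nu(\varphi)$.
\end{proof}

Define
\[
M(\delta)=\sum_{j<m}\E S(\varphi_{\hZ_j})\ge m.
\]

\begin{proposition}\label{prop:upper}
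We have $\E|\hZ_j-\hZ_0|^2\lesssim j\delta$ for $j\le m$, and
\[
n_m\lesssim M(\delta),\qquad\|X_1-\hX^{(m)}\|^2\lesssim\delta^3M(\delta).
\]
\end{proposition}

\begin{proof}
Let $W_t=\sqrt\delta B_{t/\delta}$. For $t\le\delta$ we have the standard estimates
\begin{equation}\label{eq:short}
\|Z^z_t-z\|_4\lesssim|a(z)|\sqrt\delta+\delta\jz,\qquad\|Z_t^z-z-a(z)W_t\|_4\lesssim\delta\jz.
\end{equation}
Since $\int_0^\delta a(z+a(z)W_t)\,dW_t=\delta^{3/2}J(\varphi_z,B)$, they imply
\begin{equation}\label{eq:local}
Z^z_\delta=z+F(z)+\delta^{3/2}J(\varphi_z,B)+R,\qquad\|R\|\lesssim\delta^{3/2}\jz,\quad|\E R|\lesssim\delta^2\jz.
\end{equation}
By \eqref{eq:crude}, $S(\varphi_z)\lesssim1+|a(z)|\delta^{-1/2}$. Together with \eqref{eq:Q} and Lemma \ref{lem:count}, this gives
\begin{equation}\label{eq:euler}
\|\Psi(z,B)-z-a(z)\sqrt\delta B_1\|\lesssim\delta\jz.
\end{equation}
The moment bound follows by the discrete Gronwall inequality. The cost bound is Lemma \ref{lem:count}. Finally, by \eqref{eq:Q} and \eqref{eq:local}, Lemma \ref{lem:stab} applies with $v_j=C\delta^3(\langle\hZ_j\rangle^2+S(\varphi_{\hZ_j}))$.
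\end{proof}

\section{Optimality}\label{sec:opt}

The counterpart of Proposition \ref{prop:upper} is the following inequality.

\begin{proposition}\label{prop:lower}
For all $\delta=1/m$ and all $n\ge0$,
\[
\delta^3M(\delta)\lesssim e(n)^2+\delta^3n+\delta^2.
\]
\end{proposition}

To prove it we resample Brownian bridges. This is the coupling of noise of \cite{MGY23}; see also \cite{Ell25}. Here the bridges sit on random intervals which do not depend on the method. Adaptivity is handled by the next lemma, whose argument is analogous to the O'Donnell--Servedio inequality for decision trees \cite{OS}.

\begin{lemma}\label{lem:query}
Let $\cG$ be a $\sigma$-field, and let $\beta_1,\beta_2,\dots$ be standard Brownian bridges, independent of each other and of $\cG$. Let $\cI\subset\mathbb N$ and disjoint open intervals $I_i$, $i\in\cI$, be $\cG$-measurable, with $\E|\cI|<\infty$. Suppose that $W$ is the sum of a $\cG$-measurable path and the bridges $\beta_i$, $i\in\cI$, rescaled to $I_i$.

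Let $\xi_i$ be measurable with respect to $\cG$ and $\beta_i$, with $\E[\xi_i|\cG]=0$ and $\E[\xi_i^2|\cG]\le1$, and put $\Gamma=\sum_{i\in\cI}\xi_i$. Then for every $\cG$-measurable $Y\in L^2$,
\[
\E[Z_1\Gamma]\le\Lip(g)\,e(n)\sqrt{\E|\cI|}+\|Z_1-Y\|\sqrt n.
\]
\end{lemma}

\begin{proof}
Take a method of cost at most $n$ with output $\hX\in L^2$. Choose its seed independent of everything else and add it to $\cG$. Whenever the method evaluates $W$ inside some $I_i$, reveal all of $\beta_i$. Let $\cH_k$ be generated by $\cG$ and the bridges revealed during the first $k$ evaluations.

The next site and the decision to stop are $\cH_k$-measurable. By induction, the unrevealed bridges are still independent standard bridges given $\cH_k$. Hence $\Gamma_k=\E[\Gamma|\cH_k]$ is the sum of the revealed $\xi_i$. Moreover $\|\Gamma_{k+1}-\Gamma_k\|^2$ is at most the probability that a $(k+1)$-st evaluation is made. The martingale limit therefore satisfies $\|\Gamma_\infty\|^2\le n$ and $\|\Gamma-\Gamma_\infty\|^2\le\|\Gamma\|^2\le\E|\cI|$.

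Since $\hX$ is $\cH_\infty$-measurable and $\E[\Gamma_\infty|\cG]=0$,
\[
\E[Z_1\Gamma]=\E\big[(Z_1-g(\hX))(\Gamma-\Gamma_\infty)\big]+\E\big[(Z_1-Y)\Gamma_\infty\big].
\]
Apply the Cauchy--Schwarz inequality and take the infimum over methods.
\end{proof}

We call a functional $\xi$ of a Brownian path on $[0,1]$ a \emph{test} if
\[
\E[\xi(B)|B_1]=0,\qquad\E[\xi(B)^2|B_1]\le1.
\]

\begin{lemma}\label{lem:test}
There is an absolute constant $c_0>0$ such that every Lipschitz $\psi$ with $\min_\ell\int_{-1}^1(\psi-\ell)^2=\kappa$ admits a test $\xi$ with $\E[\xi(B)J(\psi,B)]=c_0$.
\end{lemma}

\begin{proof}
Let $\ell$ be the minimizer, $q=(\psi-\ell)1_{[-1,1]}$, and $P(x)=\int_{-\infty}^x(x-y)q(y)\,dy$. As $q$ is orthogonal to the affine functions, $P$ vanishes outside $[-1,1]$. Also $P''=q$ and $\int P^2\lesssim\int q^2=\kappa$. Fix $\chi\in C_c^\infty(\frac14,\frac34)$ with integral $1$, and put
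\[
H(t,x)=\frac{\chi(t)q(x)-2\chi'(t)P(x)}{p_t(x)},\qquad\xi=\int_0^1H(t,B_t)\,dB_t.
\]
It\^o's isometry gives $\E[\xi J(\psi,B)]=\int q\psi=\kappa$.

For $U\in C_c^\infty$ we have $U(B_1)=\E U(B_1)+\int_0^1w(t,B_t)\,dB_t$ with $2w_t+w_{xx}=0$. Integration by parts yields
\[
\E[\xi U(B_1)]=\iint(\chi P''-2\chi'P)w=\iint\chi P\,(w_{xx}+2w_t)=0.
\]
So $\E[\xi|B_1]=0$.

Given $B_1=b$, the process $B$ is a Brownian motion with drift $(b-B_t)/(1-t)$. For $t\in[\frac14,\frac34]$, the conditional density of $B_t$ on $[-1,1]$ is $O(e^{-cb^2})$. Therefore
\[
\E[\xi^2|B_1=b]\lesssim(1+b^2)\int_0^1\E[H(t,B_t)^2|B_1=b]\,dt\lesssim(1+b^2)e^{-cb^2}\lesssim1.
\]
Dividing $\xi$ by an absolute constant makes it a test.
\end{proof}

\begin{definition}
A \emph{cell rule} consists of stopping times $T_1<T_1'\le T_2<T_2'\le\dots$ of a Brownian motion $\tB$, where $T_k'$ is known at time $T_k$ and the sequence may terminate. The intervals $(T_k,T_k')$ contained in $[0,1]$ are its \emph{cells}, and their number must be bounded. The rule also assigns to the $k$-th cell a test $\xi_k$, chosen at time $T_k$.
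\end{definition}

Given a cell rule, construct $B$ from $\tB$ by replacing the bridge of $\tB$ on the $k$-th cell with an independent rescaled bridge $\beta_k$, for every $k$. By the strong Markov property, the replacement on the $k$-th cell alone preserves Wiener measure. It also leaves the first $k$ cells unchanged. Performing the replacements from last to first shows that $B$ is a Brownian motion. Note that $B_1=\tB_1$.

Let $B^{(k)}$ and $\tB^{(k)}$ be the increments of $B$ and $\tB$ on the $k$-th cell, rescaled to $[0,1]$. Each is a Brownian motion given the past at $T_k$. If $\nu$ is the expected number of cells and $\Xi=\sum_k\xi_k(B^{(k)})$, then
\begin{equation}\label{eq:Xi}
\E[\Xi|\tB]=0,\qquad\E\Xi^2\le\nu.
\end{equation}

\begin{lemma}\label{lem:general}
Let $\delta=1/m$ and $\lambda>0$. For each $z$ let there be given, measurably in $z$, a cell rule with $\nu(z)$ cells on average, a functional $\Phi(z,\tB)$, and a number $\gamma(z)\ge0$. Let $Z^z$ be driven by $\sqrt\delta B_{\cdot/\delta}$, and put $v(z)=\lambda^2\nu(z)+\gamma(z)$. Assume that
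\begin{enumerate}
\item[(i)] $\|Z^z_\delta-\Phi(z,\tB)\|^2\le Cv(z)$ and $|\E[Z^z_\delta-\Phi(z,\tB)]|^2\le C\delta v(z)$;
\item[(ii)] $\lambda\,\E[\Xi\,u_\tau(Z^z_\delta)]\ge c\lambda^2\nu(z)-C\gamma(z)$ for all $\tau\in[0,1]$.
\end{enumerate}
Let $Y_0=Z_0$ and $Y_{j+1}=\Phi(Y_j,\tB^j)$, with independent Brownian motions $\tB^j$. If $\bar\nu=\sum_{j<m}\E\nu(Y_j)$ and $\bar\gamma=\sum_{j<m}\E\gamma(Y_j)$ are finite, then
\[
\lambda^2\bar\nu\lesssim e(n)^2+\lambda^2n+\bar\gamma\qquad(n\ge0).
\]
The implicit constant depends only on the equation and on $c,C$.
\end{lemma}

\begin{proof}
Apply the rule for $z=Y_j$ to $\tB^j$, with fresh bridges, to obtain $B^j$ and $\Xi_j$. Let $\cF_j$ be generated by all paths and bridges of the steps before $j$. Given $\cF_j$, the path $B^j$ is Brownian. Concatenating the paths $\sqrt\delta B^j_{\cdot/\delta}$ thus gives a Brownian motion $W$, and we let it drive $Z$.

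Write $\nu_j=\E\nu(Y_j)$, $\gamma_j=\E\gamma(Y_j)$ and $d_j=\|Z_{j\delta}-Y_j\|$. By (i) and Lemma \ref{lem:stab},
\begin{equation}\label{eq:dj}
d_j^2\lesssim\sum_{i<j}(\lambda^2\nu_i+\gamma_i).
\end{equation}
The Markov property gives $\E[Z_1\Xi_j]=\E[u_\tau(Z_{(j+1)\delta})\Xi_j]$ with $\tau=1-(j+1)\delta$. Condition on $\cF_j$ and replace the starting value $Z_{j\delta}$ by $Y_j$. By Lemma \ref{lem:u}(a) and \eqref{eq:Xi}, this changes the expectation by $O(d_j\sqrt{\delta\nu_j})$. From (ii) and Young's inequality we obtain
\[
\lambda\,\E[Z_1\Xi_j]\ge\tfrac c2\lambda^2\nu_j-C\gamma_j-C'\delta d_j^2.
\]
Put $w_j=e^{-\Lambda j\delta}$ and $\Gamma=\sum_jw_j\Xi_j$. Since $\sum_{j>i}\delta w_j\le w_i/\Lambda$, estimate \eqref{eq:dj} gives
\[
\sum_j\delta w_jd_j^2\lesssim\Lambda^{-1}\sum_iw_i(\lambda^2\nu_i+\gamma_i).
\]
For a sufficiently large constant $\Lambda$ it follows that $\lambda\E[Z_1\Gamma]\ge c'\lambda^2\bar\nu-C''\bar\gamma$.

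On the other hand, the cells and $Y_m$ are measurable with respect to $\cG=\sigma(\tB^0,\dots,\tB^{m-1})$. Lemma \ref{lem:query} and \eqref{eq:dj} give
\[
\lambda\,\E[Z_1\Gamma]\lesssim e(n)\lambda\sqrt{\bar\nu}+(\lambda^2\bar\nu+\bar\gamma)^{1/2}\lambda\sqrt n.
\]
Combine the two bounds and use Young's inequality again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We apply Lemma \ref{lem:general} with $\lambda=\delta^{3/2}$, $\gamma(z)=\delta^3\jz^2$, $\Phi=\Psi$, and the cells \eqref{eq:cells} for $\varphi=\varphi_z$. Then $(Y_j)$ has the law of $(\hZ_j)$. Hence $\bar\gamma\lesssim\delta^2$, and $\bar\nu<\infty$ by \eqref{eq:crude}.

If the $k$-th cell starts at $y=\tB_{T_k}$, put $\psi_k=\rho(y)\varphi(y+\rho(y)\,\cdot)$. By \eqref{eq:A}, Lemma \ref{lem:test} applies to $\psi_k$. Let $\xi_k$ be the test constructed there. It\^o's formula gives $J(\varphi,B)=\int_0^{B_1}\varphi-\frac12\int_0^1\varphi'(B_t)\,dt$, and so
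\[
J(\varphi,B)-J(\varphi,\tB)=\sum_k\Delta_k,\qquad\Delta_k=J(\psi_k,B^{(k)})-J(\psi_k,\tB^{(k)}).
\]
The $\Delta_k$ are martingale differences. They do not change when an affine function is subtracted from $\psi_k$, so by \eqref{eq:A} their conditional second moments are at most $4$. Given $\tB$, the pairs $(\xi_k(B^{(k)}),\Delta_k)$ are independent and their first components are centred. Thus
\begin{equation}\label{eq:resample}
\|J(\varphi,B)-J(\varphi,\tB)\|^2\le4\nu(z),\qquad\E[\Xi\,J(\varphi,B)]=c_0\nu(z).
\end{equation}
Condition (i) follows from \eqref{eq:local}, \eqref{eq:resample}, \eqref{eq:Q} and $N(\varphi)\lesssim1+\nu(z)$.

For (ii), let $Z^\circ=z+F(z)+a(z)\sqrt\delta B_1$ and $b=|a(z)|+\sqrt\delta\jz$. By \eqref{eq:short},
\[
\|Z_\delta^z-Z^\circ\|_4\lesssim\delta b,\qquad\|Z^z_\delta-z\|_4+\|Z^\circ-z\|_4\lesssim\sqrt\delta\,b.
\]
Lemma \ref{lem:u}(b) now gives
\[
\|u_\tau(Z^z_\delta)-u_\tau(Z^\circ)-\theta(Z^z_\delta-Z^\circ)\|\lesssim\delta b\min\{1,\sqrt\delta\,b/|a(z)|\}\lesssim\delta^{3/2}\jz.
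\]
In the last step, use the second entry of the minimum if $|a(z)|\ge\sqrt\delta\jz$ and the first otherwise. As $\Xi$ is orthogonal to functions of $B_1$, we deduce from \eqref{eq:local}, \eqref{eq:Xi} and \eqref{eq:resample} that
\[
\E[\Xi\,u_\tau(Z^z_\delta)]\ge\lambda\big(\theta c_0\nu(z)-C\jz\sqrt{\nu(z)}\big).
\]
This implies (ii). Hence $\delta^3\bar\nu\lesssim e(n)^2+\delta^3n+\delta^2$. Finally, $M(\delta)\lesssim m+\bar\nu$ by Lemma \ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $M=M(\delta)$.

(a) Proposition \ref{prop:lower} with $n=c'M$ and $c'$ small gives $\delta^3M\lesssim e(c'M)^2+\delta^2$. Since $\delta^2=(\delta^3M)^{2/3}M^{-2/3}$, Young's inequality yields $\delta^3M\lesssim e(c'M)^2+M^{-2}$. Now use Proposition \ref{prop:upper} and the monotonicity of $e$.

(b) Put $\eps=e(n)+1/n\lesssim1$ and $m=\lceil(n/\eps^2)^{1/3}\rceil$. Then $m\le n$ and $m^3\asymp n/\eps^2$. Proposition \ref{prop:lower} gives $M\lesssim\eps^2m^3+n+m\lesssim n$, and so $\delta^3M\lesssim\eps^2$. Proposition \ref{prop:upper} completes the proof.
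\end{proof}

\section{Rates of convergence}\label{sec:rates}

\begin{assumption}\label{ass:s}
Let $s\in(0,1]$. Almost everywhere, $\sigma'=\sigma_0+\sigma_1$, where $\sigma_0$ is $s$-H\"older and $\sigma_1$ is bounded and zero outside $K$. Moreover,
\[
\int\big(|\mu_1(x+h)-\mu_1(x)|+|\sigma_1(x+h)-\sigma_1(x)|\big)\,dx\lesssim|h|^s\qquad(h\in\R).
\]
\end{assumption}

For $s=1$ the last condition holds whenever $\mu_1$ and $\sigma_1$ have bounded variation. In particular, it suffices that $\mu$ and $\sigma'$ are piecewise Lipschitz and $\sigma\ne0$ at the breakpoints.

\begin{theorem}\label{th:upper}
\begin{enumerate}
\item[(a)] Under Assumption \ref{ass:main} alone, scheme \eqref{eq:scheme} with $m=\lceil n^{2/3}\rceil$ has cost $o(n)$ and error $o(n^{-1/2})$.
\item[(b)] If Assumption \ref{ass:s} also holds, the scheme with $m=\lceil n^{(2+s)/3}\rceil$ has cost $O(n)$ and error $O(n^{-(1+s)/2})$.
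\end{enumerate}
\end{theorem}

The proof uses an occupation estimate. For $\omega\ge0$ put $\Pi_z\omega=\int G(y)\,\omega(z+a(z)\sqrt\delta y)\,dy$. If $\alpha=|a(z)|\sqrt\delta>0$, then $\Pi_z$ has the kernel $\alpha^{-1}G((x-z)/\alpha)$.

\begin{lemma}\label{lem:occ}
For every compact $K'\subset\{a\ne0\}$ and every measurable $\omega\ge0$,
\[
\delta\sum_{j<m}\E\big[1_{K'}(\hZ_j)\,\Pi_{\hZ_j}\omega\big]\le C_{K'}\int\omega(x)e^{-|x|}dx.
\]
\end{lemma}

\begin{proof}
For $z\in K'$ the kernel is $O(e^{-|x|}\delta^{-1/2}e^{-|x-z|/\sqrt\delta})$. It therefore suffices to show that
\[
\sum_{j<m}\P\big(\hZ_j\in K',\,|\hZ_j-x|\le\sqrt\delta\big)\lesssim\delta^{-1/2}
\]
uniformly in $x$. By \eqref{eq:euler},
\[
\E|\Psi(z,B)-x|-|z-x|\ge c\sqrt\delta\,1_{\{z\in K',\,|z-x|\le\sqrt\delta\}}-C\delta\jz.
\]
Insert $z=\hZ_j$, take expectations and sum. The left side telescopes to at most $\E|\hZ_m-\hZ_0|\lesssim1$.
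\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
By Proposition \ref{prop:upper} we must show that $M(\delta)=o(\delta^{-3/2})$ in (a) and $M(\delta)\lesssim\delta^{-3/(2+s)}$ in (b). Put
\[
\Omega_\psi(x,R)=R^{-2}\iint_{[x-R,x+R]^2}|\psi(y)-\psi(y')|\,dy\,dy'.
\]
On $[x-R,x+R]$, the function $a$ differs from an affine function by at most $CR\,\Omega_{a'}(x,R)$. If $a(z)=0$, then $S(\varphi_z)=1$. Otherwise let $x=z+a(z)\sqrt\delta y$. For $\varphi_z$ we get $D(y,r)^{1/2}\lesssim r^2\delta^{-1/2}|a(z)|\Omega_{a'}(x,\alpha r)$. Since $\rho(y)<r\le1$ implies $D(y,r)>\kappa$,
\begin{equation}\label{eq:osc}
r^{-2}1_{\{\rho(y)<r\}}\lesssim\delta^{-1/2}|a(z)|\,\Omega_{a'}(x,\alpha r)\qquad(r\le1).
\end{equation}

(a) Fix $\eps>0$ and let $K'=\{z:|a(z)|\ge\eps,\ |z|\le1/\eps\}$. By \eqref{eq:crude} and the moment bound, the states outside $K'$ contribute at most $C(\delta^{-1}+\eps\delta^{-3/2})$ to $M(\delta)$. For $z\in K'$ and small $\delta$, use \eqref{eq:crude} and \eqref{eq:osc} with $r^2=\sqrt\delta/\eps$. This gives
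\[
\sqrt\delta\,\rho(y)^{-2}\le\eps+C_\eps1_{\{\rho(y)<r\}}\le\eps+C'_\eps\,\Omega_{a'}(x,C_\eps''\delta^{3/4}).
\]
As $R\to0$, $\int\Omega_{a'}(x,R)e^{-|x|}dx\to0$, by Lebesgue's differentiation theorem and dominated convergence. Lemma \ref{lem:occ} therefore gives $\limsup\delta^{3/2}M(\delta)\le C\eps$, and $\eps$ was arbitrary.

(b) We have $a'=\psi_0+\psi_1$, where $\psi_0=\sigma_0\circ g^{-1}$ is $s$-H\"older and $\psi_1=(\sigma_1-2\mu_1/\sigma)\circ g^{-1}$. The bound
\[
\iint_{|y-y'|\le R}|\psi(y)-\psi(y')|\,dy\,dy'\lesssim R^{1+s}
\]
holds for $\psi=\mu_1$ and $\psi=\sigma_1$. For integrable $\psi$ it is preserved under multiplication by bounded Lipschitz functions and under bi-Lipschitz changes of variable. So it holds for $\psi_1$, and $\int\Omega_{\psi_1}(x,R)\,dx\lesssim R^s$.

With $\alpha_j=|a(\hZ_j)|\sqrt\delta$, we claim that
\begin{equation}\label{eq:claim}
\delta\sum_{j<m}\E\big[|a(\hZ_j)|\,\Pi_{\hZ_j}\Omega_{a'}(\cdot,\alpha_jr)\big]\lesssim(\sqrt\delta\,r)^s\qquad(r\le1).
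\end{equation}
For the part coming from $\psi_0$, use $\Omega_{\psi_0}(x,R)\lesssim R^s$ and the moment bound. For $\psi_1$, let $K'\subset\{a\ne0\}$ be the closed $d$-neighbourhood of $g(K)$, with $d>0$ small. If $z\in K'$, then $\Omega_{\psi_1}(\cdot,\alpha r)\lesssim\Omega_{\psi_1}(\cdot,C\sqrt\delta r)$ and Lemma \ref{lem:occ} applies. If $z\notin K'$, then on the support of $\Omega_{\psi_1}(\cdot,\alpha r)$ the kernel of $\Pi_z$ is at most $\alpha^{-1}G((d-\alpha)_+/\alpha)\lesssim1$. Hence $\Pi_z\Omega_{\psi_1}(\cdot,\alpha r)\lesssim(\alpha r)^s$, and the moment bound applies again. This proves \eqref{eq:claim}.

For $r_0\le1$ and $r_i=2^{-i}r_0$ we have $\rho^{-2}\le r_0^{-2}+4\sum_{i\ge0}r_i^{-2}1_{\{\rho<r_i\}}$. By \eqref{eq:osc} and \eqref{eq:claim},
\[
\delta M(\delta)\lesssim r_0^{-2}+\delta^{-(1-s)/2}r_0^s.
\]
The choice $r_0=\delta^{(1-s)/(4+2s)}$ gives $M(\delta)\lesssim\delta^{-3/(2+s)}$.
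\end{proof}

These rates cannot be improved, even within the class of \cite{LS}.

\begin{theorem}\label{th:sharp}
Let $\mu=0$ and $x_0=0$.
\begin{enumerate}
\item[(a)] For every positive sequence $\eps_n\to0$ there is a Lipschitz $\sigma:\R\to[1,3]$ with $e(n)\ge\eps_nn^{-1/2}$ for infinitely many $n$.
\item[(b)] For every $s\in(0,1)$ there is $\sigma:\R\to[1,3]$, with $\sigma'$ compactly supported and $s$-H\"older, such that $e(n)\asymp n^{-(1+s)/2}$ for $n\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use a series of Weierstrass type, as \cite{EMY25} does for fixed grids. Take $c_k>0$ and $q_k\in\mathbb N$ with
\[
\sum_kc_k\le1,\qquad q_{k+1}/q_k\in2\mathbb N,\qquad\sum_{j<k}c_jq_j\le c_kq_k/10.
\]
Let $\chi\in C_c^\infty$ take values in $[0,1]$ and equal $1$ on $[-5,5]$. Put
\[
\sigma(x)=2+\chi(x)\sum_k\frac{c_k}{q_k}\sin(q_kx).
\]
Here $g$ is the identity and $a=\sigma$. We show that for large $k$,
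\begin{equation}\label{eq:weier}
e(cq_k^2)\gtrsim c_k/q_k.
\end{equation}

Let $t=\pi/q_k$ and apply the second difference with step $t$ to the series. The terms $j>k$ vanish. The $k$-th term gives $-4(c_k/q_k)\sin(q_kx)$. The terms $j<k$ give at most $t^2\sum_{j<k}c_jq_j\le c_k/q_k$ in absolute value. On any interval of length $t$, the second difference thus has root mean square at least $c_k/q_k$. Second differences annihilate affine functions, so
\[
\min_\ell\int_{x-2t}^{x+2t}(\sigma-\ell)^2\gtrsim t\,c_k^2/q_k^2\qquad(|x|\le4).
\]
For $|z|,|y|\le1$ and $r=2t/\sqrt\delta$, the function $\varphi_z$ therefore satisfies $D(y,r)\gtrsim\delta^{-3}c_k^2q_k^{-4}$.

Choose $m=\lceil C(q_k^2/c_k)^{2/3}\rceil$ with $C$ so large that $D(y,r)>\kappa$. Then $\rho(y)\le r$, and $S(\varphi_z)\gtrsim\delta q_k^2$ for $|z|\le1$. By the moment bound, $\P(|\hZ_j|\le1)\ge\frac12$ for $j\le cm$. Hence $M(\delta)\gtrsim q_k^2$. Since $c_kq_k\to\infty$, we have $m=o(q_k^2)$. Proposition \ref{prop:lower} with $n=cq_k^2$ and $c$ small now gives $e(n)^2\gtrsim\delta^3q_k^2\gtrsim c_k^2/q_k^2$, which is \eqref{eq:weier}.

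For (a), take $c_k=2^{-k}$ and let $q_k$ grow so fast that also $\sup_{n\ge q_k}\eps_n\le4^{-k}$. Then use $n=\lfloor cq_k^2\rfloor$. For (b), take $q_k=q^k$ with $q$ large and even, and $c_k=q_k^{-s}$. Then $\sigma'$ is $s$-H\"older. The lower bound follows from \eqref{eq:weier} and the monotonicity of $e$, and the upper bound from Theorem \ref{th:upper}.
\end{proof}

For additive noise we can determine $e(n)$ for every drift admitted in \cite{LS}. A \emph{step function} is a piecewise Lipschitz function that is constant on each piece.

\begin{theorem}\label{th:additive}
Let $\sigma=1$, let $\mu$ be piecewise Lipschitz, and let $n\ge1$.
\begin{enumerate}
\item[(a)] If $\mu$ is not a step function, then $e(n)\asymp n^{-1}$.
\item[(b)] If $\mu$ is a step function with $\mu(x_*+)\ne\mu(x_*-)$ for some $x_*$, then $e(n)\asymp n^{-3/2}$.
\end{enumerate}
In the remaining case $X_1-W_1$ is constant and $e(n)=0$.
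\end{theorem}

\begin{proof}
\emph{Upper bounds.} Case (a) is covered by Theorem \ref{th:upper}(b). In case (b) we refine near the jumps, as in \cite{NSS,Y}, but with a different step size. Let $\eps=1/n$, let $d(x)$ be the distance from $x$ to the breakpoints, and put
\[
r(x)=\min\big\{1,\ \eps(1+d(x)/\eps)^{3/4}\big\}.
\]
Start at $x_0$. From the state $x$ at time $\tau$, take a step of length $h=\min\{r(x)^2,1-\tau\}$ to
\[
\hat x=x+W_{\tau+h}-W_\tau+\int_0^h\E\mu(x+W_t)\,dt.
\]

To estimate the local error let $\tau=0$, and let $X^x$ be the solution started at $x$. Then $\zeta=X^x_h-\hat x=\int_0^h(\mu(X^x_t)-\E\mu(x+W_t))\,dt$. Since $\mu$ is bounded, each of $X^x$ and $x+W$ reaches a breakpoint by time $h$ with probability $O(p)$, where $p=\exp(-d(x)^2/(4r(x)^2))$. Hence $\|\zeta\|^2\lesssim h^2p$. The Girsanov density $\mathcal E_t$ satisfies $\|\mathcal E_t-1\|\lesssim\sqrt t$, so
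\[
|\E\mu(X_t^x)-\E\mu(x+W_t)|=\big|\E[(\mu(x+W_t)-\mu(x))(\mathcal E_t-1)]\big|\lesssim\sqrt{hp}.
\]
Thus $|\E\zeta|^2\lesssim h^3p$. Both bounds carry over to $g(X^x_h)-g(\hat x)$, which is $O(|\zeta|)$ and equals $g'(x)\zeta+O((|W_h|+h)|\zeta|)$. With $w=1+d(x)/\eps$ we have
\[
h^2p\le\eps^4w^3\exp\big(-(w-1)^2/(4w^{3/2})\big)\lesssim\eps^4.
\]
By Lemma \ref{lem:stab}, the mean square error is $O(\eps^4N)$, where $N$ is the expected number of steps.

Interpolate the scheme by an It\^o process $\hX$ with unit diffusion coefficient and a drift that is constant on each step. This drift is bounded, so by Tanaka's formula the expected local times of $\hX$ are uniformly bounded. Since $r$ is Lipschitz, each step except the last contributes at least a positive constant, in conditional expectation, to $\int_0^1r(\hX_t)^{-2}dt$. Therefore
\[
N\lesssim1+\E\int_0^1r(\hX_t)^{-2}dt\lesssim1+\int\eps^{-2}(1+d(x)/\eps)^{-3/2}dx\lesssim n.
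\]
So the cost is $O(n)$ and the error is $O(n^{-3/2})$.

\emph{Lower bounds.} We apply Lemma \ref{lem:general} with $\gamma=0$. Let $\Phi(z,\tB)$ be the exact solution of \eqref{eq:Z} at time $\delta$, started at $z$ and driven by $\sqrt\delta\tB_{\cdot/\delta}$. Then $Y_j$ has the law of $Z_{j\delta}$. The rule has the single cell $(0,1)$ if $x=g^{-1}(z)$ lies in a set $A_\delta$ specified below, and no cell otherwise. Its test is $\xi=\pm\int_0^1(B_t-tB_1)\,dt$, which is independent of $B_1$.

Suppose that, uniformly in $x\in A_\delta$ as $\delta\to0$,
\begin{equation}\label{eq:exp}
X^x_\delta=X^\circ+\lambda(R+o(1))\ \text{ in }L^4,\qquad\|R\|_4\lesssim1,\qquad\E[\xi R]\ge c,
\end{equation}
where $X^\circ$ is a function of $B_1$ with $\|X^\circ-x\|_4\lesssim\sqrt\delta$, and $\lambda\le\delta$. Then (i) holds, because $Z^z_\delta$ and $\Phi$ have the same law and both lie within $O(\lambda)$ of $g(X^\circ)$ in $L^2$. Since $a$ is bounded away from $0$, Lemma \ref{lem:u}(b) gives
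\[
u_\tau(Z^z_\delta)-u_\tau(g(X^\circ))=\lambda\big(\theta g'(x)R+o(1)\big)\quad\text{in }L^2.
\]
So (ii) holds for small $\delta$. For $x\notin A_\delta$ both conditions are trivial.

By Girsanov's theorem, $X_t$ has the density $p_t(y-x_0)\E[\mathcal E_t\,|\,x_0+W_t=y]$. As $\mu$ grows at most linearly, the conditional mean of $\log\mathcal E_t$ is bounded for $t\in[\frac12,1]$ and $y$ in a bounded set. By Jensen's inequality the density is bounded below there. Thus $\bar\nu\gtrsim m|A_\delta|$ for uniformly bounded sets $A_\delta$, and for large $m$ Lemma \ref{lem:general} yields
\begin{equation}\label{eq:final}
\lambda^2m|A_\delta|\lesssim e(n)^2+\lambda^2n.
\end{equation}

In case (a), $\mu'\neq0$ on a set of positive measure. By Egorov's theorem there is a compact set $A_*$ of positive measure, free of breakpoints, on which $|\mu'|\ge c$ and $\mu(x+y)=\mu(x)+\mu'(x)y+o(|y|)$ uniformly. Also $|\mu(x+y)-\mu(x)|\lesssim|y|$ for $x\in A_*$ and all $y$. Hence \eqref{eq:exp} holds with
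\[
A_\delta=A_*,\qquad\lambda=\delta^{3/2},\qquad X^\circ=x+\sqrt\delta B_1+\mu(x)\delta,\qquad R=\mu'(x)\int_0^1B_t\,dt.
\]
Indeed, the appropriate sign of $\xi$ gives $\E[\xi R]=|\mu'(x)|/12$. Taking $m=\lceil Cn\rceil$ in \eqref{eq:final}, with $C$ large, gives $e(n)\gtrsim1/n$.

In case (b), let $b=\mu(x_*+)-\mu(x_*-)$, $A_\delta=[x_*-\sqrt\delta,x_*+\sqrt\delta]$ and $y=(x-x_*)/\sqrt\delta$. Since $|X^x_t-x-W_t|\lesssim\delta$ for $t\le\delta$, the expansion in \eqref{eq:exp} holds with
\[
\lambda=\delta,\qquad X^\circ=x+\sqrt\delta B_1+\mu(x_*-)\delta,\qquad R=b\int_0^11_{\{y+B_t>0\}}\,dt.
\]
With the appropriate sign of $\xi$, Gaussian integration by parts gives
\[
\E[\xi R]=\frac{|b|}2\int_0^1t(1-t)p_t(y)\,dt\ge c\qquad(|y|\le1).
\]
Taking $m=\lceil Cn^2\rceil$ in \eqref{eq:final}, with $C$ large, gives $e(n)\gtrsim n^{-3/2}$.
\end{proof}

\section{Examples}\label{sec:examples}

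We begin with two of the three test equations of \cite{LS}.

\begin{example}[Sign drift and threshold dividends]
Consider
\[
dX_t=-\operatorname{sign}(X_t)\,dt+dW_t\qquad\text{and}\qquad dX_t=\big(\theta-k\,1_{\{X_t\ge b\}}\big)dt+dW_t,\quad k>0.
\]
For these equations \cite{LS} gives order $1/2$, the best order on fixed grids is $3/4$ \cite{Ell24,MGY22}, and \cite{Y} gives order $1$. By Theorem \ref{th:additive}, the optimal order is $3/2$.
\end{example}

\begin{example}[Dense discontinuities]
Let $(y_k)$ enumerate the rationals in $[0,1]$, and let
\[
\mu(x)=-|x|+\sum_k2^{-k}1_{[y_k,2]}(x),\qquad\sigma(x)=1+x.
\]
The drift jumps at every $y_k$, and $\sigma$ has a zero. Assumption \ref{ass:s} holds with $s=1$ and $K=[0,2]$, so scheme \eqref{eq:scheme} has order $1$.
\end{example}

\begin{example}[H\"older and Sobolev drift]\label{ex:sobolev}
Let $s\in(0,1)$, take $\sigma$ from the proof of Theorem \ref{th:sharp}(b), and put $H(x)=\int_0^xdy/\sigma(y)$. Then $V=H(X)$ solves
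\[
dV_t=b(V_t)\,dt+dW_t,\qquad b=-\tfrac12\sigma'\circ H^{-1}.
\]
Since $H$ is bi-Lipschitz, the minimal errors for $V_1$ and $X_1$ are comparable. So $b$ is a compactly supported $s$-H\"older drift with $e(n)\asymp n^{-(1+s)/2}$.

Now use $c_k=q_k^{-s}/k$ instead, which is admissible for large $q$. Since $\sum c_k^2q_k^{2s}<\infty$, we have $\sigma'\in W^{s,2}$, and hence $b\in W^{s,2}$. This drift is bounded and integrable, and \eqref{eq:weier} gives
\[
e(n)\gtrsim\frac{1}{\log(n+1)\,n^{(1+s)/2}}\qquad(n\ge1).
\]
For fixed grids and $s\in(\frac12,1)$, the existence of such a drift is \cite[Theorem 2]{EMY24}. That theorem thus extends to all adaptive methods and all $s\in(0,1)$.
\end{example}

\end{document}
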